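# The exact scope of the Nivat theorem for weighted timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droste and Perevoshchikov proved that weighted timed automata define exactly the functions that have a Nivat representation over an unambiguous timed language. If addition is idempotent, every recognizable timed language may be used. We determine exactly how much ambiguity is admissible. Over an arbitrary semiring, all languages are admissible if and only if $1+1=1$. All finitely ambiguous languages are admissible if and only if $1+1+s=1$ for some $s$. In every other case, each additional degree of ambiguity yields new functions. The classification extends to continuous time-dependent weights and has a counterpart for arbitrary commutative monoids. The main step is the construction of an unambiguous timed automaton whose complement is not recognized by any timed automaton.

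## 1. Introduction

### Setting

We use the definitions of [DP]. A *timed word* is a sequence $w=(a_1,t_1)\dots(a_n,t_n)$ with $n\ge1$ and delays $t_i\ge0$. Its timestamps are $\tau_i=t_1+\dots+t_i$, and $\tau_0=0$.

Timed automata have no silent transitions. Their clocks start at $0$, and guards are conjunctions of comparisons of a clock with a natural number. We write $\#_A(w)$ for the number of accepting runs of $A$ on $w$. The automaton is *$d$-ambiguous* if $\#_A\le d$, and *unambiguous* if $\#_A\le1$. A language is $d$-ambiguous if such an automaton recognizes it.

A *timed valuation monoid* $\mathbb M=(M,+,\mathrm{val},0)$ is a commutative monoid with a map $\mathrm{val}$ from timed words over $M\times M$ to $M$. A *weighted timed automaton* (WTA) has weights from $M$ on its locations and edges. The weight of a run is
$$\mathrm{val}\big(((m_1,m_1'),t_1)\dots((m_n,m_n'),t_n)\big),$$
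where $m_i'$ is the weight of the $i$-th edge and $m_i$ the weight of its source. The WTA maps each word to the sum of the weights of its accepting runs. Such functions are called *recognizable*. For fixed $\mathbb M$ and alphabet $\Sigma$, they form the class $\mathrm{Rec}$.

A *Nivat representation* of a function $f$ consists of an alphabet $\Gamma$, maps $h:\Gamma\to\Sigma$ and $g:\Gamma\to M\times M$ (applied letterwise), and a recognizable timed language $L$ over $\Gamma$, such that
$$f(w)=\sum_{v\in L,\ h(v)=w}\mathrm{val}(g(v)).$$
Let $\mathcal N$ be the class of functions with such a representation. Let $\mathcal N_d$ be the subclass in which $L$ is $d$-ambiguous, and let $\mathcal N_{\rm fin}=\bigcup_d\mathcal N_d$.

### Previous results

**Theorem 0** (Droste and Perevoshchikov [DP, Theorem 5.1]). *For all $\Sigma$ and $\mathbb M$ we have $\mathrm{Rec}=\mathcal N_1\subseteq\mathcal N$. If $+$ is idempotent, then $\mathrm{Rec}=\mathcal N$.*

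They also show that deterministic, and even sequential, languages suffice in $\mathcal N_1$. They give one example with $\mathrm{Rec}\neq\mathcal N$, over the natural numbers, using Wilke's inherently ambiguous timed language [W].

For untimed automata over semirings, no restriction on the language is needed [DK]. Later Nivat theorems, such as [BDP, DDK], concern other models. To my knowledge, Theorem 0 is the best result known for WTA. It does not say whether idempotence is necessary, or whether any ambiguity is admissible without it.

### New results

Call $\mathbb M$ *standard* if it satisfies the following conditions.

* **(S1)** $(M,+,0)$ is the additive monoid of a semiring $(M,+,\cdot,0,1)$, not necessarily commutative.
* **(S2)** Over every alphabet, the constant function $1$ is recognizable, and $s\cdot f$ is recognizable whenever $s\in M$ and $f$ is recognizable.
* **(S3)** For some Hausdorff topology on $M$, addition is continuous and, for fixed weights, $\mathrm{val}$ is a continuous function of the delay vector on $\mathbb R_{\ge0}^n\setminus\{0\}$.

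*Every* semiring is standard with $\mathrm{val}=m_1'\cdots m_n'$ and the discrete topology. Linearly priced timed automata over the min-plus semiring are another example. So are $(\mathbb R,+)$ and $(\mathbb R_{\ge0},+)$ with $\mathrm{val}=\sum_i(m_it_i+m_i')$ or $\mathrm{val}=\prod_i m_i'e^{-m_it_i}$.

**Theorem A.** *Let $\mathbb M$ be standard and let $\Sigma$ be any alphabet.*

1. *If $1+1=1$, then $\mathrm{Rec}=\mathcal N_{\rm fin}=\mathcal N$.*
2. *If $1+1\ne1$ and $1+1+s=1$ for some $s\in M$, then $\mathrm{Rec}=\mathcal N_{\rm fin}\subsetneq\mathcal N$.*
3. *Otherwise, $\mathrm{Rec}=\mathcal N_1\subsetneq\mathcal N_2\subsetneq\mathcal N_3\subsetneq\dots\subsetneq\mathcal N_{\rm fin}\subsetneq\mathcal N$.*

Case 1 follows from Theorem 0, and cases 2 and 3 are new. Case 2 includes all nonzero rings. Case 3 includes $\mathbb N$ and $\mathbb R_{\ge0}$.

The next theorem has the full generality of Theorem 0. Call a commutative monoid *uniformly periodic* if there is $p\ge1$ with $(p+1)m=m$ for all its elements $m$.

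**Theorem B.** *Let $(M,+,0)$ be any commutative monoid and $\Sigma$ any alphabet.*

1. *If $M$ is uniformly periodic, then $\mathrm{Rec}=\mathcal N_{\rm fin}$ for every valuation function.*
2. *There is a valuation function for which both of the following hold: $\mathcal N_{\rm fin}\ne\mathcal N$ unless $M$ is idempotent, and $\mathcal N_d\ne\mathcal N_{d+1}$ for all $d\ge1$ unless $M$ is uniformly periodic.*

*In particular, $\mathrm{Rec}=\mathcal N$ holds for all valuation functions if and only if $M$ is idempotent.*

The proofs require a new result about unweighted automata. It also shows that finitely ambiguous languages properly extend the languages allowed in Theorem 0.

**Theorem C.** *There is an unambiguous timed language whose complement is not recognizable. For every $d\geq1$, some union of $d+1$ unambiguous timed languages over a one-letter alphabet is not $d$-ambiguous.*

For unambiguous register automata with guessing, Colcombet conjectured closure under complement [C]; see also [BC]. Theorem C refutes the analogous statement for timed automata. We make no claim about the conjecture itself.

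### Borrowed ideas

Counting tuples of runs of finitely ambiguous automata goes back to Stearns and Hunt [SH]. The language $K$ in Section 3 is the standard example of Alur and Dill [AD]. Using clocks as registers follows Figueira, Hofman and Lasota [FHL]. The seed and counter in Section 4 are inspired by "cheat sheets" in query complexity [ABK, BBGJK]. For state complexity of finite automata, Göös, Kiefer and Yuan [GKY] derive hardness of union from hardness of complement through nonnegative combinations, and Section 5 takes a similar route. The only results used without proof are Theorem 0, Farkas' lemma and Hölder's inequality.

## 2. Admitting finite ambiguity

**Proposition 1.** *Let $\mathbb M$ be any timed valuation monoid. Suppose that for every recognizable $r$, over any alphabet, there is a recognizable $r'$ with $r+r+r'=r$. Then $\mathrm{Rec}=\mathcal N_{\rm fin}$.*

*Proof.* Recognizable functions are closed under sums, by disjoint union. If $r$ is recognizable and $B$ is a timed automaton, then $v\mapsto\#_B(v)\,r(v)$ is recognizable. Indeed, take the product of $B$ with a WTA for $r$, with disjoint clocks, and use the weights of the WTA. In all products we store the last tuple of edges in the location, so distinct tuples of runs give distinct runs.

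Let $A$ be a $d$-ambiguous automaton over $\Gamma$, and order its edges. For $j\ge1$, run $j$ copies of $A$ on disjoint clocks. The finite control can check that their edge sequences are strictly increasing in lexicographic order. This gives an automaton with $\binom{\#_A(v)}j$ accepting runs on $v$.

Let $r=\mathrm{val}\circ g$, which is recognizable by Theorem 0, and let $r'$ be as in the hypothesis. Put
$$O=\sum_{1\le j\le d,\ j\text{ odd}}\binom{\#_A}{j},\qquad E=\sum_{2\le j\le d,\ j\text{ even}}\binom{\#_A}{j}.$$
Then $Or+Er'$ is recognizable. Outside $L(A)$ it equals $0$. On $L(A)$ we have $O=E+1$, so it equals $r+E(r+r')=r$.

Finally, $\mathrm{Rec}=\mathcal N_1$ is closed under summing over the preimages of a letter map $h$, because letter maps compose. Hence $\mathcal N_d\subseteq\mathrm{Rec}$. ∎

## 3. Two obstructions

A *$k$-clock path* $\pi$ is a finite sequence of triples (letter, guard, reset set) over $k$ clocks. It is a *$(k,c)$-path* if all its constants are at most $c$. Let $[\pi]$ be the set of timed words on which $\pi$ can be executed from the zero valuation. We use two elementary facts.

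* For every automaton $A$, we have $\#_A=\sum_\pi\mathbf 1_{[\pi]}$, summed over the edge sequences leading from an initial to a final location.
* Membership in $[\pi]$ depends only on the letters and on how the differences $\tau_j-\tau_i$ compare with integers.

A finite nonempty set $W$ of timed words is *aligned* if all its words have the same letter sequence and the same integer parts of timestamps, and satisfy $0<\tau_1<1\le\tau_n$. For $\nu:W\to\mathbb Z$ and a set $C$, write $\nu(C)=\sum_{w\in C\cap W}\nu(w)$.

Let $K$ be the set of timed words over $\{a\}$ that have two events exactly one time unit apart. A one-clock automaton recognizes $K$.

**Proposition 2.** *For every $k$ there are an aligned set $W$ over $\{a\}$ and a map $\nu:W\to\mathbb Z$ such that $\nu(K)=-1$ and $\nu([\pi])=0$ for every $k$-clock path $\pi$.*

*Proof.* Let $n=k+1$ and $\delta=1/(2n+2)$. For $X\subseteq\{1,\dots,n\}$, let $w_X$ be the word of length $2n$ whose timestamps are, for $1\le i\le n$,
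$$\tau_i=\frac i{n+1},\qquad \tau_{n+i}=\begin{cases}1+\tau_i&\text{if }i\in X,\\ 1+\tau_i+\delta&\text{if }i\notin X.\end{cases}$$
Let $W$ consist of these words, and put $\nu(w_X)=(-1)^{|X|}$. Since $w_X\in K$ exactly when $X\ne\emptyset$, we have $\nu(K)=-1$.

Given $\pi$ of length $2n$, choose $i\le n$ such that no clock has its last reset among the first $n$ steps at step $i$. This is possible because $n>k$. Toggling the membership of $i$ in $X$ changes the comparisons with integers of just one difference, $\tau_{n+i}-\tau_i$. No clock measures that difference. So toggling preserves membership in $[\pi]$ and reverses the sign of $\nu$. ∎

The second obstruction is harder. Sections 4 and 5 prove it.

**Proposition 3.** *For every $d\ge1$ there is a union $L_d$ of $d+1$ unambiguous languages over $\{a\}$ with the following property. For all $k,c$ there is an aligned set $W$ over $\{a\}$ such that no nonnegative real linear combination $F$ of indicators $\mathbf 1_{[\pi]}$ of $(k,c)$-paths satisfies*
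$$\mathbf 1_{L_d}\le F\le d\,\mathbf 1_{L_d}\quad\text{on }W.$$

## 4. An unambiguous language with unrecognizable complement

### 4.1 Tables and pointers

Fix a finite set of labels. A *row* is a nonempty finite set of labelled *positions* in $(0,1)$. A *table* is a nonempty sequence of rows $R_1,\dots,R_T$. We identify a table with a timed word: position $z$ of $R_t$ gives an event with the same label at time $t-1+z$, and a separator event occurs at each time $1,\dots,T$.

A *pointer machine* has a finite control, with initial and final states, and finitely many pointers. Between rows, each pointer is undefined or holds a number. Initially all pointers are undefined.

The machine can read a row only if every defined pointer is a position of that row. It then chooses a new state and new pointer values, each of which is undefined or a position of the row. For each pair of old and new states, the permitted choices are given by a regular condition on the row's label sequence, marked with the old and new pointers.

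**Lemma 4.** *For every pointer machine there is a timed automaton that accepts only tables and has the same number of accepting runs as the machine on every table.*

*Proof.* Two auxiliary clocks and the finite control check the table format: delays are positive, rows are nonempty, separators occur exactly at the positive integer times, and the last event is a separator.

Each pointer gets two clocks, one for odd rows and one for even rows. While reading a row, the automaton guesses the event, if any, that carries the new pointer value. It resets the current row's clock there. An event carries the old pointer value exactly when the other clock equals $1$. This is tested with the mutually exclusive guards $<1$, $=1$ and $>1$.

The control remembers which pointers are defined, checks that their old values occur, and runs deterministic automata for the regular conditions. At the separator it chooses a permitted new state. Its only choices are those of the machine. ∎

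A *retiming* of a table applies an increasing bijection $\varphi_t$ of $[0,1]$ to the positions of row $t$, for each $t$.

**Lemma 5.** *Let $x$ be a table with $T$ rows, and let $\pi$ be a $k$-clock path with $x\in[\pi]$. There are sets $P_1,\dots,P_T\subseteq(0,1)$, each of size at most $k$, such that $[\pi]$ contains every retiming of $x$ in which $\varphi_t$ and $\varphi_{t+1}$ agree on $P_t$ for all $t<T$.*

*Proof.* Regard each separator as position $1$ of its row, and time $0$ as position $0$ of row $1$. Let $P_t$ be the set of positions in $(0,1)$ at which the clocks were last reset, as of the end of row $t$.

Suppose a clock is tested at position $z'$ of row $t$ and was last reset at position $z$ of row $r\le t$. Its value is $t-r+z'-z$. Either $z\in\{0,1\}$, or $z\in P_j$ for all $r\le j<t$. In both cases $\varphi_r(z)=\varphi_t(z)$. So its value after retiming is $t-r+\varphi_t(z')-\varphi_t(z)$, which compares with every integer as before. ∎

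### 4.2 Two players who cannot both succeed

Labels will be sets of flags. There are eight *instruction* flags,
$$0,\ 1,\ \mathsf{open},\ \mathsf{mid},\ \mathsf{close},\ \mathsf{start},\ \mathsf{next},\ \mathsf{end},$$
and four further flags, $\mathsf{lev},\mathsf{key},\mathsf{fly},\mathsf{stop}$.

A row is *legal* if it has exactly one occurrence of an instruction, one of $\mathsf{lev}$, and one of $\mathsf{key}$. The positions of the last two in row $t$ are its *level* $\ell_t$ and its *key* $\kappa_t$. An *entry row* has instruction $0$, $1$ or $\mathsf{open}$.

A *round* is a nonempty sequence of legal rows with instructions in $\{0,1,\mathsf{open},\mathsf{mid},\mathsf{close}\}$. It must begin with an entry row, and every $\mathsf{open}$ or $\mathsf{mid}$ row must be immediately followed by an entry row of the round.

Player $b\in\{0,1\}$ has two ways to move from row $i$ of a round. A *step* goes to row $i+1$. A *flight* goes to the first row $j>i$ with $\ell_j\le\ell_i$. The flight is allowed exactly when:

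* this row $j$ exists in the round, and $\ell_j=\ell_i$;
* the instructions of rows $i,j$ are $(\mathsf{open},\mathsf{mid})$ or $(\mathsf{mid},\mathsf{close})$;
* $\ell_i$ and $\kappa_i$ are positions of all rows $i,\dots,j$;
* $\kappa_j=\kappa_i$ if $b=0$, and $\kappa_j\ne\kappa_i$ if $b=1$.

A *walk* of player $b$ goes from the first row to the last by steps and allowed flights, subject to three rules.

* It visits no row with instruction $1-b$.
* Player $0$ leaves a $\mathsf{mid}$ row by a flight if and only if he arrived by a step.
* Player $1$ leaves a $\mathsf{mid}$ row by a flight if and only if he arrived by a flight.

Thus a player has a choice only at $\mathsf{open}$ rows.

**Lemma 6.** *No round has walks for both players.*

*Proof.* Suppose both have walks. They cannot both fly from the same row, since they would land in the same row with contradictory conditions on its key.

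Let $i$ be the last entry row visited by both; the first row is one such row. Its instruction must be $\mathsf{open}$. They do not both step, since $i+1$ is an entry row. So one player flies to a $\mathsf{mid}$ row $j$, and the other steps.

Any flight of the other player from a row $i'$ with $i<i'<j$ has $\ell_{i'}>\ell_i=\ell_j$. It therefore lands no later than $j$, and it cannot land at $j$ because the levels differ. Hence the other player arrives at $j$ by a step.

If player $0$ flew to $j$, both now step to the entry row $j+1$, contrary to the choice of $i$. If player $1$ flew to $j$, both now fly from $j$, which is impossible. ∎

### 4.3 The language $U$

We define a machine with four pointers: a *seed*, a *counter*, and two pointers that hold $\ell_i$ and $\kappa_i$ during a flight from row $i$. The last two are undefined at other times.

The machine checks deterministically that all rows are legal and that the table has the form
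$$\mathsf{start}\text{ row},\quad(\text{round},\ \mathsf{next}\text{ row})^+,\quad\mathsf{end}\text{ row}.$$
It also does the following.

1. In the $\mathsf{start}$ row it puts the counter on the key and guesses a position for the seed. The seed never changes.
2. For each round it guesses a player $b$ and performs a walk of that player. At an $\mathsf{open}$ row, the player flies if and only if the seed's position has the flag $\mathsf{fly}$ in that row.
3. In the following $\mathsf{next}$ row, the counter stays in place if $b=0$. If $b=1$, it moves to the first strictly larger position flagged $\mathsf{stop}$.
4. In the $\mathsf{end}$ row it accepts if the seed is the position immediately after the counter.

A run is blocked if a required move is impossible. All conditions are regular conditions on marked rows, so this is a pointer machine. Let $U$ be its language.

**Lemma 7.** *$U$ is an unambiguous timed language.*

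*Proof.* By Lemma 6, two accepting runs on a table choose the same player in every round. They therefore end with the same counter. By rule 4 they have the same seed, and the seed and the players determine all the walks. Now apply Lemma 4. ∎

### 4.4 Nonmembership in $U$ cannot be certified

**Lemma 8.** *For every $k$ there is a table $x\notin U$ such that, for every $k$-clock path $\pi$ with $x\in[\pi]$, some retiming of $x$ lies in $[\pi]\cap U$.*

*Proof.* **The table.** Put $n=k+1$. The number $m\ge1$ of rounds is chosen below. All rows have the same positions, called *columns*. In increasing order they are
$$\lambda_{2n},\dots,\lambda_1,\quad \alpha_1,\beta_1,\dots,\alpha_{2n},\beta_{2n},\quad \xi_0,\sigma_0,\sigma_0',\dots,\xi_{2^m-1},\sigma_{2^m-1},\sigma'_{2^m-1}.$$
In every row, exactly the columns $\sigma_i'$ have the flag $\mathsf{fly}$.

Write $[\iota,\ell,\kappa]$ for the row with instruction $\iota$, level $\ell$ and key $\kappa$. For $1\le p,q\le n$ and $e=p+q$, define rounds
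$$H(p,0)=[0,\lambda_p,\alpha_p],\qquad H(0,q)=[1,\lambda_q,\alpha_q],$$
$$H(p,q)=[\mathsf{open},\lambda_e,\alpha_e]\ \ H(p-1,q)\ \ [\mathsf{mid},\lambda_e,\beta_e]\ \ H(p,q-1)\ \ [\mathsf{close},\lambda_e,\beta_e].$$
All rows of the two sub-blocks have level greater than $\lambda_e$. So flights from the displayed $\mathsf{open}$ and $\mathsf{mid}$ rows lead to the displayed $\mathsf{mid}$ and $\mathsf{close}$ rows, respectively. The first flight is allowed only for player $1$, and the second only for player $0$.

The table $x$ consists of a $\mathsf{start}$ row, then $m$ copies of $H(n,n)$ each followed by a $\mathsf{next}$ row, and an $\mathsf{end}$ row. These additional rows have level $\lambda_1$ and key $\xi_0$. In the $j$-th $\mathsf{next}$ row, the flag $\mathsf{stop}$ is on exactly those $\xi_i$ for which $2^{m-j}$ divides $i$. Hence the players $b_1,\dots,b_m$ lead the counter to $\xi_i$ with $i=\sum_jb_j2^{m-j}$.

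For fixed $k$, the number $T$ of rows is linear in $m$. Choose $m$ with $2^m>kT$.

**The table is not in $U$.** Player $0$ cannot fly from an $\mathsf{open}$ row. He therefore steps to the row $H(0,n)$, which he may not visit. Player $1$ cannot fly from a $\mathsf{mid}$ row, so his walk cannot contain a flight from an $\mathsf{open}$ row either. He would then visit every row, including $H(n,0)$, which he may not visit. So $x\notin U$.

**Slips.** Let $x\in[\pi]$, and take the sets $P_t$ from Lemma 5. A *slipping run* is a run of the machine on $x$ with two extra kinds of move, called slips, between rows $t$ and $t+1$:

* the pointer holding a key may switch between $\alpha_e$ and $\beta_e$ if neither is in $P_t$;
* the seed may switch between $\sigma_i$ and $\sigma_i'$ if neither is in $P_t$.

It suffices to find an accepting slipping run. Given one, choose for each $t<T$ an increasing bijection $\psi_t$ of $[0,1]$ as follows. It sends the new column of each slipping pointer to its old column, and it fixes all columns outside the pairs involved. Such a map exists because the two columns of a pair are adjacent. It fixes $P_t$ and all other pointers.

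Put $\varphi_1=\mathrm{id}$ and $\varphi_{t+1}=\varphi_t\circ\psi_t$. By Lemma 5, the retimed table lies in $[\pi]$. Moreover, every pointer satisfies
$$\varphi_{t+1}(\text{its column before row }t+1)=\varphi_t(\text{its column after row }t).$$
Retiming does not change the marked label sequence of a row. So the slipping run becomes a genuine accepting run, and the retimed table lies in $U$.

**With slips, both players can cross each round.** For now, ignore the seed and let the players choose freely at $\mathsf{open}$ rows. Say that $e$ is *watched* at row $t$ if $P_t$ meets $\{\alpha_e,\beta_e\}$.

*Claim.* Consider a copy of $H(p,q)$ in $x$. Let $\omega$ be the maximum, over its rows, of the number of watched indices in $\{1,\dots,p+q\}$. If $\omega<p$, then player $0$ has a walk through the copy using slips. If $\omega<q$, then player $1$ has one.

We use induction on $p+q$. If $p=0$ or $q=0$, one assertion is vacuous and the other is immediate. Otherwise put $e=p+q$.

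Suppose $\omega<p$.

* If $e$ is watched at every row of the left sub-block, then that sub-block's maximum is less than $p-1$. Player $0$ steps into it and crosses it by induction. He steps to the $\mathsf{mid}$ row and flies to the $\mathsf{close}$ row.
* Otherwise he flies from the $\mathsf{open}$ row. After a row of the left sub-block at which $e$ is unwatched, his key pointer slips from $\alpha_e$ to $\beta_e$. This lets him land at the $\mathsf{mid}$ row. He steps into $H(p,q-1)$, crosses it by induction, and steps to the $\mathsf{close}$ row.

Suppose $\omega<q$.

* If $e$ is watched at every row of the right sub-block, then that sub-block's maximum is less than $q-1$. Player $1$ crosses both $H(p-1,q)$ and $H(p,q-1)$ by induction, using steps for all other moves.
* Otherwise he flies from the $\mathsf{open}$ row to the $\mathsf{mid}$ row and flies again. After a row of the right sub-block at which $e$ is unwatched, his key pointer slips from $\beta_e$ to $\alpha_e$. This lets him land at the $\mathsf{close}$ row.

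This proves the claim. Since $|P_t|\le k<n$, both players can cross every copy of $H(n,n)$.

**The accepting slipping run.** Since $2^m>kT$, some pair $\{\sigma_i,\sigma_i'\}$ is disjoint from all the sets $P_t$. Choose the players according to the binary digits of $i$, and use the walks from the claim.

Start the seed on $\sigma_i$. Before each visited $\mathsf{open}$ row, move it to $\sigma_i'$ if the walk flies and to $\sigma_i$ if the walk steps. Before the last row, move it to $\sigma_i$. The counter ends on $\xi_i$, so the run accepts. ∎

## 5. Proof of Proposition 3

We first work over the alphabet of $U$ with one new letter $\natural$. Let $L$ consist of the words
$$y_1(\natural,t_1)\,y_2(\natural,t_2)\cdots y_n(\natural,t_n),$$
with positive delays and nonempty $\natural$-free blocks $y_j$, such that for some residue class modulo $d+1$, all blocks with index in that class belong to $U$.

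For a fixed class, this condition defines an unambiguous language: run the automaton for $U$ on the relevant blocks, resetting its clocks at each $\natural$. So $L$ is a union of $d+1$ unambiguous languages.

**The set $W$.** Fix $k,c$, and take $x$ from Lemma 8. Up to equivalence of guards, there are finitely many $(k,c)$-paths $\pi$ with $x\in[\pi]$. For each, choose a retiming of $x$ in $[\pi]\cap U$. These retimings form a finite nonempty set $Y\subseteq U$. Let $N=|Y|$.

Choose positive integers $q,r$ with
$$(1+1/d)^q>2(d+1),\qquad r\ge dq^2N^{dq}.\tag{1}$$
Let $W$ consist of all words of the displayed form with $(d+1)r$ blocks, each from $Y\cup\{x\}$, and with every $t_j=c+1$. This set is aligned. Its block indices, which we call *slots*, form $d+1$ residue classes of size $r$.

**Paths define product sets.** Let $\pi$ be a $(k,c)$-path with $[\pi]\cap W\ne\emptyset$. At each $\natural$ all clocks exceed $c$, so the guard there does not depend on the blocks. Immediately afterwards each clock is either $0$ or greater than $c$, and $\pi$ determines which.

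For each clock of the second kind, replace its tests up to its next reset by their truth values. This shows that $[\pi]\cap W$ is a product $\prod_jC_j$, where $C_j=[\pi_j]\cap(Y\cup\{x\})$ for some $(k,c)$-path $\pi_j$. Each $C_j$ is nonempty, so it meets $Y$ by the choice of $Y$. Define
$$u_j(\pi)=\frac{|C_j\cap Y|}{N}\ge\frac1N,\qquad a_j(\pi)=\frac{\mathbf 1_{C_j}(x)}{u_j(\pi)}\in[0,N].$$

**A moment estimate.** Suppose that $F=\sum_\pi z_\pi\mathbf 1_{[\pi]}$ satisfies $\mathbf 1_L\le F\le d\,\mathbf 1_L$ on $W$. We may assume that all $z_\pi>0$ and that every $[\pi]$ meets $W$. For a real function $\theta$ on these paths, put
$$I(\theta)=\sum_\pi z_\pi\Big(\prod_ju_j(\pi)\Big)\theta(\pi).$$
For a set $J$ of slots, $I(\prod_{j\in J}a_j)$ is the average of $F$ over the words of $W$ that have $x$ exactly in the slots $J$. Therefore this number is:

* at most $d$ in all cases, so in particular $I(1)\le d$;
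* at least $1$ if $J$ misses some class;
* equal to $0$ if $J$ meets every class.

Let $A_i$ be the average of the $a_j$ over class $i$. Put $B_i=\prod_{l\ne i}A_l$ and $B=\sum_iB_i$. Expanding the averages gives $I(B_i)\ge1$ and $I(\prod_iA_i)=0$.

The last equality shows that on each path some $A_i$ vanishes. So at most one $B_i$ is nonzero on each path, and $B^q=\sum_iB_i^q$. By Hölder's inequality,
$$(d+1)^q\le I(B)^q\le I(1)^{q-1}I(B^q)\le d^{q-1}\sum_iI(B_i^q).\tag{2}$$

Now $B_i^q$ is the expected product of $dq$ factors $a_j$, where $q$ slots are drawn uniformly and independently from each of $d$ classes. If no slot is repeated, $I$ of the product is at most $d$. A repetition has probability at most $dq^2/r$, and in that case $I$ of the product is at most $dN^{dq}$.

By (1), it follows that $I(B_i^q)\le2d$. Then (2) gives $(d+1)^q\le2(d+1)d^q$, contradicting (1). So no such $F$ exists.

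**One letter suffices.** Number the letters $1,2,\dots$, and encode an event $(j,t)$ as $(a,t)(a,0)^{j-1}$. This encoding is injective on words with positive delays, and it keeps $W$ aligned. Let $L_d$ be the encoding of $L$.

The encoding preserves unambiguity of languages with positive delays. Replace each edge labelled $j$ by a chain of $j$ edges through fresh locations, with the original guard and resets on the first edge. One extra clock checks that the first delay is positive and the others are zero. Thus $L_d$ is a union of $d+1$ unambiguous languages.

Conversely, let $\pi$ be a $(k,c)$-path over $\{a\}$. All words of $W$ have the same letters, so their encodings group the steps of $\pi$ in the same way. Merge the steps of each group, evaluating at $0$ the tests of clocks reset earlier in that group. This shows that the set of words of $W$ with encoding in $[\pi]$ is either empty or equal to $[\pi']\cap W$ for a $(k,c)$-path $\pi'$. A combination $F$ for $L_d$ on the encoded set would therefore give one for $L$ on $W$. ∎

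**Proof of Theorem C.** The language $U$ is unambiguous by Lemma 7. Suppose a $k$-clock automaton recognized its complement. It would accept the table $x$ of Lemma 8, and hence also a word of $U$, a contradiction.

If a $d$-ambiguous automaton $A$ recognized $L_d$, then $F=\#_A$ would contradict Proposition 3. ∎

## 6. Linear equations over an arbitrary semiring

The next lemma turns the two numerical obstructions into identities. It needs neither cancellation nor commutativity of multiplication.

**Lemma 9.** *Let $W$ be a finite set, let $L\subseteq W$, and let $(C_\gamma)$ be a finite family of subsets of $W$. Suppose that the system*
$$\sum_{\gamma:\ w\in C_\gamma}z_\gamma=\mathbf 1_L(w)\qquad(w\in W)\tag{E}$$
*has a solution in a semiring $S$.*

(a) *If (E) has no solution in $\mathbb R_{\ge0}$, then $1+1+s=1$ for some $s\in S$.*

(b) *If some $\nu:W\to\mathbb Z$ has $\nu(L)=-1$ and $\nu(C_\gamma)=0$ for all $\gamma$, then $1+1=1$ in $S$.*

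*Proof.* Write $u\preceq v$ if $u+y=v$ for some $y\in S$. This preorder is compatible with addition and with multiplication on either side, and $0\preceq u$ for all $u$.

Discard the empty sets $C_\gamma$, and let $(z_\gamma)$ be a solution in $S$. Then $z_\gamma\preceq1$ for every $\gamma$, and $z_\gamma\preceq0$ if $C_\gamma\not\subseteq L$.

(a) By Farkas' lemma there is $\nu:W\to\mathbb Z$ with $\nu(C_\gamma)\ge0$ for all $\gamma$ and $\nu(L)<0$. It can be taken integral because the system has integer coefficients. Split it into its positive and negative parts, $\nu=\nu^+-\nu^-$. Summing the equations with multiplicities $\nu^\pm(w)$ gives
$$\nu^\pm(L)\cdot1=\sum_\gamma\nu^\pm(C_\gamma)\,z_\gamma.\tag{3}$$
Put $n=\nu^+(L)$. Since $\nu^-(L)\ge n+1$ and $\nu^-(C_\gamma)\le\nu^+(C_\gamma)$, we obtain
$$(n+1)\cdot1\preceq n\cdot1.\tag{4}$$

Next, multiply the equations for all $w\in L$ in a fixed order and expand. This writes $1$ as a finite sum of products $u=\prod_{w\in L}z_{\gamma(w)}$, where $w\in C_{\gamma(w)}$. Each such product satisfies $u\preceq z_{\gamma(w)}$ for all $w\in L$.

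We claim that $2u\preceq1$. The sets $C_\gamma$ whose indices occur in $u$ cover $L$. They cannot partition $L$, because $\nu(L)<0$. So one of two cases holds.

* One of these sets is not contained in $L$. Then $2u\preceq0\preceq1$.
* Two of them, with distinct indices $\gamma,\gamma'$, share an element. The equation for that element gives $2u\preceq z_\gamma+z_{\gamma'}\preceq1$.

Choose $r\ge1$ with $2^r\ge n$, and raise the expansion of $1$ to the $r$-th power. We get $1=v_1+\dots+v_e$, where each $v_j$ has the form $u_1\cdots u_r$. Hence
$$nv_j\preceq(2u_1)\cdots(2u_r)\preceq1.$$
Write $1=nv_j+y_j$. By (4),
$$1+v_j=(n+1)v_j+y_j\preceq nv_j+y_j=1.$$
Absorbing the $v_j$ one at a time gives $1+1=1+v_1+\dots+v_e\preceq1$, as required.

(b) The given $\nu$ rules out a real solution. By (a), $1+1+s=1$ for some $s$. Hence $(j+1)\cdot1+s=j\cdot1$ for all $j\ge1$.

For this $\nu$, equation (3) gives $(n+1)\cdot1=n\cdot1$ for some $n$. Adding $1$ if necessary, we may assume $n\ge1$. Adding $(n-1)s$ to both sides gives $1+1=1$. ∎

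## 7. Proofs of Theorems A and B

Fix $a\in\Sigma$, and regard $K$ and $L_d$ as languages over $\Sigma$.

Let $f\in\mathcal N_d$ have a representation $(\Gamma,h,g,L(A))$. Here $A$ is $d$-ambiguous, with $k$ clocks and constants at most $c$. Let $W$ be an aligned set of words of length $n$ over $\{a\}$. For $\gamma\in\Gamma^n$ with $h(\gamma)=a^n$, let $\gamma[w]$ be the word with the letters of $\gamma$ and the delays of $w$. Put
$$C_\gamma=\{w\in W:\gamma[w]\in L(A)\}.$$
For a language $L$, we consider the system (E) given by these sets and by $L\cap W$.

**Lemma 10.**

(a) *For $L=K$, one can choose $W$ so that every semiring in which (E) is solvable satisfies $1+1=1$.*

(b) *For $L=L_d$, one can choose $W$ so that every semiring in which (E) is solvable satisfies $1+1+s=1$ for some $s$.*

*Proof.* Consider the initial-to-final edge sequences of $A$ labelled $\gamma$, and relabel them with $a$. They become $(k,c)$-paths, and $C_\gamma$ is the union of their sets $[\pi]\cap W$. No word lies in more than $d$ of these sets, counted with multiplicity.

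(a) Take $W$ and $\nu$ from Proposition 2 for $kd$ clocks. By inclusion–exclusion, $\mathbf 1_{C_\gamma}$ is an integer combination of indicators of intersections of between $1$ and $d$ of these sets. Each such intersection is defined by a $kd$-clock path. So $\nu(C_\gamma)=0$, and Lemma 9(b) applies.

(b) Take $W$ from Proposition 3. Suppose $(z_\gamma)$ solved (E) in $\mathbb R_{\ge0}$. Then $F(w)=\sum_\gamma z_\gamma\,\#_A(\gamma[w])$ would satisfy $\mathbf 1_{L_d}\le F\le d\,\mathbf 1_{L_d}$ on $W$, which Proposition 3 excludes. So Lemma 9(a) applies. ∎

It remains to deal with the dependence of $\mathrm{val}$ on time. For $0<\varepsilon\le1$, let $w^\varepsilon$ be obtained from $w$ by replacing each timestamp $\tau$ with $\lfloor\tau\rfloor+\varepsilon(\tau-\lfloor\tau\rfloor)$. This preserves the integer parts and the order of the fractional parts, including that of $\tau_0=0$. It therefore preserves membership in every recognizable language. Consequently,
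$$f(w^\varepsilon)=\sum_{\gamma:\ w\in C_\gamma}\mathrm{val}\big(g(\gamma[w^\varepsilon])\big)\qquad(w\in W,\ 0<\varepsilon\le1).\tag{5}$$

### Proof of Theorem A

Case 1 follows from Theorem 0, since $1+1=1$ makes addition idempotent. If $1+1+s=1$, then Proposition 1 applies with $r'=s\cdot r$, and $\mathrm{Rec}=\mathcal N_{\rm fin}$.

For the strict inclusions, note that the constant function $1$ has a Nivat representation over an unambiguous language, by (S2) and Theorem 0. Intersect that language with the preimage of $K$, or of $L_d$, under the letter map. The product construction shows that
$$\mathbf 1_K\in\mathcal N,\qquad \mathbf 1_{L_d}\in\mathcal N_{d+1}.$$

Now let $L$ be $K$ or $L_d$, and suppose that $f=\mathbf 1_L\in\mathcal N_d$. Choose $W$ by Lemma 10. As $\varepsilon\to0$, the delay vector of $w^\varepsilon$ tends to a vector $t^0$. Because $W$ is aligned, $t^0$ is nonzero and is the same for all $w\in W$.

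Let $z_\gamma$ be the value of $\mathrm{val}$ on the weights $g(\gamma)$ with delays $t^0$. The left side of (5) equals $\mathbf 1_L(w)$ for every $\varepsilon$. By (S3) we may pass to the limit, so $(z_\gamma)$ solves (E) in $M$.

Lemma 10 now gives two implications.

* If $\mathbf 1_K\in\mathcal N_{\rm fin}$, then $1+1=1$.
* If $\mathbf 1_{L_d}\in\mathcal N_d$, then $1+1+s=1$ for some $s$.

These prove all the strict inclusions in cases 2 and 3. ∎

### Proof of Theorem B

Part 1 is Proposition 1 with $r'=(p-1)r$.

For part 2, define $i\equiv j$ on $\mathbb N$ to mean that $im=jm$ for all $m\in M$. This is a semiring congruence. Let $S=\mathbb N/{\equiv}$. Then $M$ is idempotent if and only if $1+1=1$ in $S$. Likewise, $M$ is uniformly periodic if and only if $1+1+s=1$ for some $s\in S$.

Choose a nonempty countable set $M_0\subseteq M$ that contains a witness for each pair $i\not\equiv j$. Choose $\chi:\mathbb R_{\ge0}\to M_0$ taking every value of $M_0$ on every nonempty open interval, for example by using distinct cosets of $\mathbb Q$. Define $\mathrm{val}(v)=\chi(t_1)$, where $t_1$ is the first delay of $v$.

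For a language $L$, let $f_L(w)=\chi(t_1)$ if $w\in L$, and $f_L(w)=0$ otherwise. Taking $h$ to be the identity shows that $f_K\in\mathcal N$ and $f_{L_d}\in\mathcal N_{d+1}$.

Let $L$ be $K$ or $L_d$, suppose that $f_L\in\mathcal N_d$, and choose $W$ by Lemma 10. For $w\in W$, let $n_w$ be the number of $\gamma$ with $w\in C_\gamma$. The first delay of $w^\varepsilon$ is $\varepsilon t_1$, with $t_1>0$. So (5) reads
$$\mathbf 1_L(w)\,\chi(\varepsilon t_1)=n_w\,\chi(\varepsilon t_1)\qquad(0<\varepsilon\le1).$$
As $\varepsilon$ varies, $\chi(\varepsilon t_1)$ ranges over all of $M_0$. Hence $n_w\equiv\mathbf 1_L(w)$, and setting every $z_\gamma=1$ solves (E) in $S$.

By Lemma 10, $f_K\in\mathcal N_{\rm fin}$ forces $M$ to be idempotent, and $f_{L_d}\in\mathcal N_d$ forces $M$ to be uniformly periodic. ∎

### Remark: (S3) cannot be dropped from Theorem A

Take $M=\mathbb N$. Consider all tuples $(s,A,g,\gamma)$, where $s\in\mathbb N$, $A$ is a timed automaton over a finite alphabet $\Gamma\subseteq\mathbb N$, $g:\Gamma\to\mathbb N^2$ and $\gamma\in\Gamma$. Code them injectively by natural numbers, so that each code exceeds every number occurring in the values of $g$.

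Define $\mathrm{val}(v)$ by recursion on the largest edge weight of $v$. Suppose the edge weights of $v$ code the tuples $(s,A,g,\gamma_1),\dots,(s,A,g,\gamma_n)$. Let $w$ have the letters $\gamma_i$ and the delays of $v$, and put
$$\mathrm{val}(v)=s\cdot\mathbf 1_{L(A)}(w)\cdot\mathrm{val}(g(w)).$$
In all other cases put $\mathrm{val}(v)=1$.

Every function $s\cdot\mathbf 1_{L(A)}\cdot(\mathrm{val}\circ g)$ now has the form $\mathrm{val}\circ g'$. So does the constant $1$, because $0$ is not a code. Thus (S1) and (S2) hold and $\mathrm{Rec}=\mathcal N$, although $1+1\ne1$.
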